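\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dr}{^{\rm dr}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\Det}{{\rm Det}}

\begin{document}

\title{The GPE and its exact gradient term in one-dimensional Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a form of the Gross-Pitaevskii equation (GPE) for the ground state of the one-dimensional Bose gas which is exact through second order in density gradients at every interaction strength. The method is to expand the Bethe ansatz energy and density form factor of the lowest phonon to relative order $1/N^2$, and to match the result to the low-energy theory of the gas. We find that no local equation can reach this accuracy. At any finite coupling the static response contains a term $q^2\ln q$, whose coefficient is fixed by the Luttinger parameter. This term is supplied by the zero-point energy of the phonons. We obtain the remaining gradient coefficient in closed form, in terms of the resolvent of the Lieb equation.
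\end{abstract}

\maketitle

\section{Introduction}

Experiments on one-dimensional (1D) Bose gases reach both weak and strong coupling, and almost always involve an external potential. The uniform gas is exactly soluble~\cite{LL}, but the inhomogeneous gas is not. It is therefore useful to have a single equation for the density which holds at all couplings. In this paper we find such an equation at zero temperature, including its exact gradient terms.

Lee, Morgan and Burnett~\cite{LMB} proposed a Gross-Pitaevskii equation (GPE) whose coupling parameter is an off-shell two-body T-matrix. It joins the cubic GPE at weak coupling to the quintic equation of Ref.~\cite{Kolomeisky} at strong coupling, but its equation of state is approximate in between. This is cured by taking the nonlinearity from the Lieb-Liniger solution~\cite{Dunjko,Ohberg}. The resulting equation is correct to leading order for slowly varying potentials~\cite{LSY} and remains in use~\cite{Kopycinski,Faccioli}. All of these equations keep the kinetic term of a condensate. For impenetrable bosons the true coefficient of that term is not $1$ but $-1/3$~\cite{Samaj}.

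The closest earlier work is that of Riggio \emph{et al.}~\cite{Riggio}. They assumed that the density has a local gradient expansion $n_{\rm LDA}+BV''+CV'^2$ about the local density approximation (LDA). They found $B$ and $C$ in the two extreme limits, and estimated $B$ in between by summing form factors numerically in finite systems. We show that at finite coupling these coefficients grow logarithmically with the length scale of the potential. We calculate both the logarithm and the constant which accompanies it. To our knowledge neither has been obtained before.

Section~\ref{sec:exact} collects the exact results that we need. Section~\ref{sec:gpe} states the new GPE and derives its form, leaving one function undetermined. That function is calculated in Sec.~\ref{sec:bethe}, and limiting cases are examined in Sec.~\ref{sec:limits}. The two parts of the argument have different status. Section~\ref{sec:bethe} is an asymptotic expansion of exact finite-$N$ formulae, and by itself rules out every local GPE. The extension to general potentials assumes the standard phonon description of the gas at low energies~\cite{Haldane}.

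\section{Exact results for the uniform gas}
\label{sec:exact}

We set $\hbar=2m=1$ and consider $N$ bosons on a ring of length $L$, with
\begin{equation}
H=\sum_i\left[-\partial_i^2+V(x_i)\right]+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0 .
\end{equation}
At uniform density $n$ the coupling is $\gamma=c/n$ and the energy density is ${\cal E}(n)=n^3e(\gamma)$~\cite{LL}. The sound velocity, Luttinger parameter and compressibility are given by $v^2=2n{\cal E}''$, $K=2\pi n/v$ and $\chi_0=2n/v^2$.

The ground-state rapidities fill an interval $J=[-Q,Q]$. The dressing of a function $h$ is defined by
\begin{equation}
h\dr(z)=h(z)+\int_J\theta(z-x)\,h\dr(x)\,dx,\qquad \theta(z)=\frac{c}{\pi(z^2+c^2)} .
\label{dress}
\end{equation}
With $\xi=1\dr$ and $U=(2z)\dr/\xi$ one has $2\pi n=\int_J\xi$, $K=\xi(Q)^2$ and $v=U(Q)$~\cite{KBI}. The resolvent $R(z,z')$ is the dressing of $\theta(z-z')$. It is symmetric, and its Neumann series shows that it is strictly positive for real arguments. We write
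\begin{equation}
f(z)=R(z,Q),\qquad f_\pm=f(\pm Q),\qquad f'_\pm=f'(\pm Q),\qquad Y(z)=R(z,z)/f(z).
\end{equation}

Differentiation of Eq.~(\ref{dress}) gives
\[
(h\dr)'=(h')\dr-h\dr(Q)f(z)+h\dr(-Q)f(-z),\qquad
\partial_Qh\dr=h\dr(Q)f(z)+h\dr(-Q)f(-z).
\]
It follows that at $z=Q$
\begin{gather}
p\equiv\xi'/\xi=f_--f_+,\qquad \xi''/\xi=-f'_+-f'_-,\qquad 2f'_+=f_-^2-f_+^2,\qquad Y'=f'_+/f_+,\nonumber\\
U'=2-2vf_-,\qquad U''-pU'=2vf'_--4p+6pvf_- ,
\label{id1}
\end{gather}
and that, with a dot for $d/dQ$ at fixed $c$,
\begin{equation}
\dot n=K/\pi,\qquad \dot K=4Kf_-,\qquad \dot v=2-4vf_-,\qquad \dot f_-=2f_+f_--2f'_- .
\label{id2}
\end{equation}

\section{The GPE to second order in gradients}
\label{sec:gpe}

\subsection{The equation}

Let $V$ be a fixed smooth function of $x/L$ for which the LDA density is everywhere positive, and let $N\to\infty$ at fixed $N/L$ and $c$. The ground-state energy is then of order $N$. Our result is that, up to an error $o(1/N)$, it equals the stationary value of
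\begin{equation}
E[\psi]=\int dx\left[\kappa\,\psi'^2+V\psi^2+{\cal E}(\psi^2)\right]+E_{\rm zp}[\psi],\qquad \int\psi^2dx=N .
\label{func}
\end{equation}
Here $\psi^2=n(x)$ is the total density, and all coefficients are evaluated at the local coupling $c/n(x)$. The corresponding GPE is
\begin{equation}
\mu\psi=-\kappa\psi''-\frac12\frac{d\kappa}{d\psi}\psi'^2+\left[V+{\cal E}'(\psi^2)\right]\psi+\frac12\frac{\delta E_{\rm zp}}{\delta\psi}.
\label{gpe}
\end{equation}
Like any gradient expansion, it is to be solved by iteration about the LDA.

The term $E_{\rm zp}$ is the renormalised zero-point energy of the phonons. Let $T=\int dx/v$, and let $\Omega_j^2$ be the nonzero eigenvalues of $-(v/K)\partial_x\,vK\,\partial_x$, labelled $j=1,-1,2,-2,\dots$ in increasing order. Then
\begin{equation}
E_{\rm zp}=\int\alpha\ln(nvT)\,\psi'^2dx-\frac{\pi}{6T}
+\lim_{M\to\infty}\Bigg[\frac12\sum_{0<|j|\le M}\Big(\Omega_j-\frac{2\pi|j|}{T}\Big)-{\cal A}\ln M\Bigg],
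\label{zp}
\end{equation}
where ${\cal A}=\int\alpha\,\psi'^2dx$. The two dimensionless coefficients are
\begin{equation}
\alpha=\frac{1}{2K}\left(\frac{d\ln K}{d\ln\gamma}\right)^2=\frac{2v^2f_-^2}{K}
\label{alpha}
\end{equation}
and
\begin{align}
\kappa=-\frac1{3K}+\frac{v^2}{K}\bigg[&\frac{2f_+}{v}+\frac{f_+}{Q}+\frac{2f_-}{3v}+\Big(1-\frac{\pi^2}{3}\Big)f_+^2+\frac{5f_-^2-13f_+f_-+f'_-}{6}\nonumber\\
&+2f_-^2\ln\frac{Q\sqrt K}{\pi n}-{\cal I}-{\cal X}\bigg].
\label{kappa}
\end{align}
The last two terms are convergent integrals of the resolvent:
\begin{align}
{\cal I}={}&-\frac12\int_J\!\int_J\left[\frac{f(x)-f(x')}{x-x'}\right]^2dx\,dx'
-\int_J\left[\frac{f^2-f_+^2}{Q-x}+\frac{f^2-f_-^2}{Q+x}\right]dx\nonumber\\
&+2\int_J\frac{f-f_+-f'_+(x-Q)}{(x-Q)^2}\,dx,
\label{I}\\
{\cal X}={}&\Big\langle\!\Big\langle\frac{c^2-(x-x')^2}{[c^2+(x-x')^2]^2}\Big\rangle_{\!x}\Big\rangle_{\!x'}
+\frac14(\ln f)''(Q)-\frac1{12}Y''(Q)-{\cal J},
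\label{X}\\
{\cal J}={}&\frac{\pi^2}{3}\int_Jf(x)^2R(x,x)\,dx+\frac13\oint Y\varphi^3
+\frac14\oint\!\oint\frac{R(z,z')^2\varphi(z)^2\varphi(z')^2}{f(z)f(z')} .
\label{J}
\end{align}
In these expressions
\begin{equation}
\langle h\rangle_x=h(Q)+\int_Jf(x)h(x)\,dx,\qquad
\varphi(z)=\Big\langle\frac1{z-x}-\frac{z-x}{(z-x)^2+c^2}\Big\rangle_{\!x}.
\end{equation}
The symbol $\oint$ stands for $\oint dz/2\pi i$ on a narrow anticlockwise contour around $J$ which encloses no zero of $f$.

One consequence is the static response of the infinite uniform gas, defined by $\delta n_q=-\chi(q)V_q$:
\begin{equation}
\chi^{-1}(q)=\frac1{2n}\left[v^2+q^2\Big(\kappa+\alpha\ln\frac{4\pi n}{|q|}\Big)\right]+o(q^2).
\label{chiinf}
\end{equation}
The GPEs of Refs.~\cite{LMB,Ohberg,LSY,Kopycinski} correspond to $\kappa=1$ and $E_{\rm zp}=0$.

\subsection{Phonons and the form of the functional}

We first derive Eqs.~(\ref{func})--(\ref{alpha}) with $\kappa$ left unknown. We assume that the low-energy gas is described by quantised hydrodynamics with local corrections~\cite{Haldane}, and use the power counting familiar from Ref.~\cite{SonWingate}. If $X(\zeta,t)$ is the position of the fluid element with particle label $\zeta\in[0,N]$, the leading action is
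\[
\int dt\,d\zeta\left[\tfrac14(\partial_tX)^2-(\partial_\zeta X)\,{\cal E}(1/\partial_\zeta X)-V(X)\right].
\]
Rescaling $t$, $\zeta$ and $X$ by $N$ brings out a factor $N^2$. Each loop therefore costs $N^{-2}$, up to logarithms, and so does each extra pair of derivatives. Reflection and time-reversal symmetry exclude a single extra derivative. Terms oscillating at the interparticle spacing do not contribute for smooth $V$. Through order $1/N$ the energy thus consists of the LDA value, local two-derivative terms, and one loop.

The static two-derivative terms are $n'^2$, $n''$, $n'V'$, $V'^2$ and $V''$, each multiplied by a function of $n$. Integration by parts and the LDA relation $V'=-{\cal E}''n'$ reduce them all to the form $\kappa\psi'^2$. This changes the stationary value only at higher order. Since $V$ then appears only in $\int V\psi^2$, differentiation with respect to $V$ identifies $\psi^2$ as the density.

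The loop term is $\frac12\sum\Omega_j$, where the $\Omega_j$ are the modes of the inhomogeneous Luttinger liquid~\cite{BrunDubail}. Introduce $\tau=\int^xdx/v$ and $\Delta=\frac12\partial_\tau\ln K$. The mode operator $-K^{-1}\partial_\tau K\partial_\tau$ is similar to $-\partial_\tau^2+\partial_\tau\Delta+\Delta^2$. At large $|j|$, therefore,
\[
\Omega_j\simeq\frac{2\pi|j|}{T}+\frac{\cal A}{|j|},\qquad {\cal A}=\frac1{4\pi}\int\Delta^2d\tau=\frac1{16\pi}\int v\,(\partial_x\ln K)^2dx .
\]
With $v=2\pi n/K$ and Eq.~(\ref{id2}), this gives Eq.~(\ref{alpha}).

We regulate the sum with a factor $e^{-\Omega_j/\Omega_c}$. It then equals the last two terms of Eq.~(\ref{zp}) plus $T\Omega_c^2/2\pi+{\cal A}[\ln(T\Omega_c)+{\rm const}]$. The term $T\Omega_c^2/2\pi$ is the integral of a function of $n$, and is already contained in the exact $\cal E$. The logarithm differs from the first term of Eq.~(\ref{zp}) by a local gradient term, which is absorbed into $\kappa$. This establishes Eq.~(\ref{func}). The function $\kappa(\gamma)$ is independent of the potential, so a single soluble case will determine it.

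\subsection{Response on a ring}

We choose a weak potential $V\propto\cos qx$, with $q=2\pi l/L$, and expand Eq.~(\ref{func}) to second order in the density modulation. The numbers $\pm\Omega_j$ are the nonzero eigenvalues of the Dirac operator $-i\sigma_z\partial_\tau+\Delta\sigma_x$ (compare Ref.~\cite{Moosavi}). Second-order perturbation theory in $\Delta$ shifts $\frac12(\Omega_j+\Omega_{-j})$ by ${\cal A}[(2j+l)^{-1}+(2j-l)^{-1}]$. A term with $2j=l$ is omitted, because it splits the pair without moving its mean. The limit in Eq.~(\ref{zp}) is therefore ${\cal A}d_l$, where
\[
d_l=-\Psi(l/2)-1/l,\qquad d_1=\gamma_E+2\ln2-1 .
\]
Here $\Psi$ is the digamma function and $\gamma_E$ is Euler's constant.

The term $-\pi/6T$ adds $(Kv/6L^2)\,\partial_n^2v^{-1}$ to $\chi_0/\chi$, which we evaluate with Eq.~(\ref{id2}). In terms of the small parameter $\epsilon=2\pi/(L\sqrt K)$, the response of the ring is
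\begin{equation}
\frac{\chi_0}{\chi_L(q)}=1+\epsilon^2\left\{l^2\left[\frac{K\kappa}{v^2}+2f_-^2(\ln N+d_l)\right]+\frac1{3v^2}-\frac{2f_-}{3v}+\frac{f_+f_--f'_-}{3}\right\}.
\label{chifunc}
\end{equation}
For $l\gg1$ we have $\ln N+d_l\to\ln(4\pi n/q)$, which gives Eq.~(\ref{chiinf}).

\section{The gradient coefficient from the Bethe ansatz}
\label{sec:bethe}

We now calculate the same response microscopically for $q=2\pi/L$. Let the states of momentum $q$ have excitation energies $\omega_\beta$ and weights $W_\beta=L^2|\langle\beta|\hat n(0)|0\rangle|^2$. Then
\begin{equation}
\chi_L=2nq^2\sum_\beta\frac{P_\beta}{\omega_\beta^2},\qquad P_\beta=\frac{W_\beta\omega_\beta}{Nq^2},\qquad\sum_\beta P_\beta=1,
\label{lehmann}
\end{equation}
where the last relation is the $f$-sum rule. The advantage of this momentum is that a single state, $\beta=1$, has energy near $vq$. The next states lie near $3vq$. We need $\omega_1$ and $P_1$ to relative order $\epsilon^2$, and the other weights only to leading order.

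\subsection{The form factor}

The ground-state rapidities obey $Z(\lambda_j)=I_j=j-(N+1)/2$, where
\[
Z(z)=\frac{Lz}{2\pi}+\frac1\pi\sum_k\arctan\frac{z-\lambda_k}{c}.
\]
A tilde marks the corresponding quantities for the excited state. We define $F=Z-\tilde Z$, $s=\sin(\pi F)/\pi$ and
\[
r(z)=\prod_j\frac{z-\tl_j}{z-\lambda_j}=1-\sum_j\frac{a_j}{z-\lambda_j},\qquad r(z\pm ic)=\sigma(z)e^{\pm i\pi F(z)} .
\]
Then $\sum_j a_j=q$ and $\phi(z)\equiv\sigma s=\sum_ja_j\theta(z-\lambda_j)$.

Let $w_j=a_j/\phi(\lambda_j)$, $\lambda_{jk}=\lambda_j-\lambda_k$ and $\theta_{jk}=\theta(\lambda_{jk})$. Slavnov's form factor~\cite{Slavnov,DeNardis} and the Gaudin-Korepin norm~\cite{KBI} are
\begin{align}
|\langle\tl|\hat n(0)|\lambda\rangle|&=q(2\pi)^{N-1}\left|\prod_j\phi(\lambda_j)\prod_{j,k}\frac{\lambda_{jk}+ic}{\tl_j-\lambda_k}\;
\frac{\det\{\delta_{jk}-w_j[\theta_{jk}-\theta(z_0-\lambda_k)]\}}{\phi(z_0)}\right|,
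\label{slavnov}\\
\langle\lambda|\lambda\rangle&=(2\pi)^N\,\frac{\prod_{j,k}|\lambda_{jk}+ic|}{\prod_{j<k}\lambda_{jk}^2}\;G\prod_jZ'(\lambda_j),
\qquad G=\det\left[\delta_{jk}-\frac{\theta_{jk}}{Z'(\lambda_j)}\right],
\end{align}
where $z_0$ is arbitrary. For a measure $m$, we write $\Det(m)$ for the Fredholm determinant of $1-\theta m$.

The symmetric matrix $\delta_{jk}/w_j-\theta_{jk}$ annihilates the vector $a$. Its adjugate is therefore ${\cal T}a_ja_k/\prod_i w_i$ for some number $\cal T$. The formula for a rank-one perturbation shows that the determinant in Eq.~(\ref{slavnov}) equals $q\phi(z_0){\cal T}$. Bordering the same matrix by one row and column gives, for any $y$ and $b$,
\begin{equation}
\Det(m-b\,\delta_y)=b\,\phi(y)^2\,{\cal T},\qquad m=\sum_jw_j\delta_{\lambda_j}.
\label{border}
\end{equation}

Exchanging the two states sends $r\to1/r$ and $\phi\to-s/\sigma$, and defines $\tilde m$ and $\tilde{\cal T}$. We multiply the two versions of Eq.~(\ref{slavnov}), divide by the norms and use $qL=2\pi$, to obtain
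\begin{equation}
W=q^2\left|\,\Pi\;\frac{{\cal T}\tilde{\cal T}}{G\tilde G}\,\right|\prod_j\frac{\sigma(\lambda_j)}{\sigma(\tl_j)},\qquad
\Pi=\left[\det\frac1{\tl_j-\lambda_k}\right]^2\prod_j\frac{s(\lambda_j)s(\tl_j)}{Z'(\lambda_j)\tilde Z'(\tl_j)} .
\label{W}
\end{equation}
The separation into a Cauchy factor and Fredholm determinants is the one used to find the leading asymptotics of form factors~\cite{Slavnov,KKMST,Shashi}. We have to go two orders further.

\subsection{The energy of the lowest phonon}

The state $\beta=1$ has $\tilde I_j=I_j+\delta_{jN}$. We expand about the mean counting function $\bar Z=(Z+\tilde Z)/2$. Let $u=1/\bar Z'$ and $D=u\,\partial_z$, and let $J'=[y_-,y_+]$ with $\bar Z(y_\pm)=\pm N/2$. We put $u_+=u(y_+)$ and define two linear functionals,
\[
\Gamma[h]=\sum_j\int_{\lambda_j}^{\tl_j}h\,dz,\qquad {\sf e}[h]=\tfrac{11}{24}Dh(y_+)+\tfrac1{24}Dh(y_-).
\]
The relations $q=\Gamma[1]$, $\omega_1=\Gamma[2z]$ and $F(z)=\Gamma[\theta(z-\cdot)]$ are exact. For analytic $h$,
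\begin{align}
\tfrac12\sum_j[h(\lambda_j)+h(\tl_j)]&=\int_{J'}h\bar Z'+{\sf e}[h]+O(\epsilon^3),
\label{EMa}\\
\Gamma[h]&=\int_{J'}Fh+u_+h(y_+)+\tfrac1{24}D^2(uh)(y_+)+{\sf e}[Fuh]+O(\epsilon^5).
\label{EMb}
\end{align}

To derive these, let $z_\nu(I)$ be the inverse of $\bar Z-\nu F$, so that the two states have $\nu=\mp\frac12$. Apply the Euler-Maclaurin formula $\sum_j g(I_j)=\int_{-N/2}^{N/2}g-\frac1{24}[g']_{-N/2}^{N/2}+\dots$ to $g(I)=h(z_\nu(I))$. The displaced root adds $g'+g'''/24+\dots$ at $I=N/2$ and $\nu=\frac12$. Now expand about $\nu=0$, where $\partial_\nu g=Fuh'$. The mean of the two sums gives Eq.~(\ref{EMa}), and their difference gives Eq.~(\ref{EMb}) for the function $h'$.

Both $\bar Z'-L/2\pi$ and $F$ are obtained by putting $h=\theta(z-\cdot)$ in these formulae. The integrals can therefore be removed by dressing on $J'$:
\begin{align}
\tfrac12\sum_j[h(\lambda_j)+h(\tl_j)]&\simeq\frac L{2\pi}\int_{J'}h\dr+{\sf e}[h\dr],
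\label{EMc}\\
\Gamma[h]&\simeq u_+h\dr(y_+)+\tfrac1{24}D^2(uh\dr)(y_+)+{\sf e}[Fuh\dr].
\label{EMd}
\end{align}
Up to relative corrections $O(\epsilon^2)$, we thus have $u=q/\xi$, $u_+=\epsilon$, $F=\epsilon f$ and $\Gamma[h]=\epsilon\langle h\rangle$.

Let $J'$ have centre $y_0$ and half-width $Q'$. Since $Z$ is odd and $\bar Z=Z-F/2$, the centre is $y_0=\epsilon^2(f_++f_-)/4$. Equation~(\ref{EMc}) with $h=1$ reads $N=Ln(Q')+5qp/12$, so that $Q'=Q-5\epsilon^2p/24$. Equation~(\ref{EMd}) with $h=1$ reads $q=u_+\sqrt{K(Q')}+q\,{\sf e}[F]$, so that
\begin{equation}
\frac{q^2}{u_+^2}=K\left[1+\epsilon^2\Big(\frac{11f'_++f'_-}{12}-\frac56pf_-\Big)\right].
\label{spacing}
\end{equation}
With $h=2z$ it gives $\omega_1/q=v(Q')+2y_0+D^2U(Q)/24+{\sf e}[F(U-v)]$. Inserting Eqs.~(\ref{id1}) and (\ref{id2}), we find
\begin{equation}
\omega_1=vq\left[1+\epsilon^2{\cal D}+O(\epsilon^4)\right],\qquad {\cal D}=\frac{2f_+}{v}+f_-^2-2f_+f_- .
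\label{omega}
\end{equation}

\subsection{The weight of the lowest phonon}

We expand the three factors in Eq.~(\ref{W}) in turn.

\subsubsection{The product over $\sigma$}

With $h_1(x)=x/(x^2+c^2)$ we have $\ln\sigma(z)=-\Gamma[h_1(z-\cdot)]$. The logarithm of the product is thus
\[
-\Gamma[(\ln\sigma)']\simeq\epsilon^2\langle\langle h_1'(x-x')\rangle_x\rangle_{x'},
\]
which supplies the first term of $\cal X$.

\subsubsection{The determinants}

Put $\Phi=\ln(\sigma/r)=\epsilon\varphi+O(\epsilon^3)$. For large $N$ the function $s$ has no zero inside the contour, and the residue theorem gives
\[
m[h]=\oint\frac{(1-e^{-\Phi})h}{s},\qquad\tilde m[h]=\oint\frac{(e^{\Phi}-1)h}{s}.
\]
The term linear in $\Phi$ is $\Gamma[h/s]$, which is given by Eq.~(\ref{EMb}). We use Eq.~(\ref{border}) with $y=y_+$ and $b=u_+/s(y_+)$ to remove its point mass. Since $1/s\simeq(1+\pi^2F^2/6)/F$, the two remaining measures act on $h$ as
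\[
\int_{J'}h+{\sf e}[uh]\mp m_1[h]+m_2[h],
\]
where
\[
m_1[h]=\frac\epsilon2\oint\frac{h\varphi^2}{f},\qquad
m_2[h]=\frac{\epsilon^2}6\oint\frac{h\varphi^3}{f}+\frac{\pi^2\epsilon^2}6\int_Jf^2h+\frac1{24}D^2\Big(\frac{uh}{F}\Big)(y_+).
\]

A change $\delta m$ in the Lebesgue measure on $J'$ changes $\ln\Det$ by
\[
-\delta m[R(z,z)]-\tfrac12(\delta m\otimes\delta m)[R(z,z')^2]+\dots .
\]
The measures in $G$ and $\tilde G$ differ from the Lebesgue measure at order $\epsilon^2$. By Eq.~(\ref{EMa}) their mean is $\int_{J'}h+{\sf e}[uh]$, so the terms in ${\sf e}$ cancel from the ratio. The terms linear in $m_1$ cancel between $\cal T$ and $\tilde{\cal T}$. This leaves
\begin{equation}
\ln\left[u_+^2s(y_+)^2\,\frac{{\cal T}\tilde{\cal T}}{G\tilde G}\right]
=-\epsilon^2{\cal J}-\frac{\epsilon^2}{12}\Big(Y''-3pY'+3p^2-\frac{\xi''}{\xi}\Big)_{z=Q}+o(\epsilon^2).
\label{dets}
\end{equation}

\subsubsection{The Cauchy factor}

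Let $\Lambda=\ln(2Q/\epsilon)+\gamma_E$ and ${\cal S}=\xi''/\xi-3p^2/2$. We show in the Appendix that
\begin{align}
\ln\frac{\Pi}{s(y_+)^2}=\epsilon^2\Big[&{\cal I}-2f_-^2\Lambda+\Big(\frac{\pi^2}3-1\Big)f_+^2-f_-^2+f'_+-\frac{f_+}Q-pf_+\nonumber\\
&-\frac{\cal S}6+\frac{(\ln f)''-p(\ln f)'}4\Big]_{z=Q}+o(\epsilon^2).
\label{cauchy}
\end{align}

When the three factors are combined, the terms in $pY'$ and $p^2$ cancel. Equations~(\ref{id1}), (\ref{spacing}) and (\ref{omega}), together with $Kv=Nq$, then give
\begin{gather}
P_1=1-\epsilon^2\left(2f_-^2\Lambda-{\cal B}\right)+o(\epsilon^2),
\label{P1}\\
{\cal B}={\cal I}+{\cal X}+\Big(\frac{\pi^2}3-1\Big)f_+^2+f_+\Big(\frac2v-\frac1Q\Big)+\frac{f_-^2-13f_+f_-+f'_-}{6}.\nonumber
\end{gather}

\subsection{The remaining states}

The other low-lying states have $j+1$ quanta of momentum at the right Fermi point and $j\ge1$ at the left. Their energy is $(2j+1)vq$ to leading order. Each displaced quantum number brings a factor $O(\epsilon^2)$ into $\Pi$, while $\cal T$ and $\tilde{\cal T}$ remain $O(\epsilon^{-2})$. The dominant states therefore have one displaced number at each edge, and there are $j(j+1)$ of them.

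For these states $F(z)\simeq\epsilon[(j+1)f(z)-jf(-z)]$ and $\Pi\simeq F(Q)^2F(-Q)^2/[j(j+1)]^2$. Both $m$ and $\tilde m$ tend to the Lebesgue measure plus point masses $b_+=\epsilon(j+1)/F(Q)$ and $b_-=-\epsilon j/F(-Q)$ at $\pm Q$. Removing $b_+$ with Eq.~(\ref{border}) gives
\[
\frac{\cal T}G\simeq\frac{1-b_-f_+}{b_+F(Q)^2}=\frac{f_-}{F(Q)F(-Q)} .
\]
The factors of $F$ cancel, and each state has $W=q^2f_-^2/[j(j+1)]^2$. The whole level thus carries
\[
P^{(j)}=\epsilon^2f_-^2\,\frac{2j+1}{j(j+1)} .
\]
This is the finite-size form of the known high-frequency tail of the structure factor~\cite{Pereira}. Summed up to $j\sim N$, it restores the logarithm missing from Eq.~(\ref{P1}), as the sum rule requires.

In Eq.~(\ref{lehmann}) these levels enter with relative weight $(2j+1)^{-2}$. By the sum rule, all states above level $j\sim\ln N$ together contribute $O[(1-P_1)/\ln^2N]=o(\epsilon^2)$. Using $\sum_{j\ge1}[j(j+1)(2j+1)]^{-1}=3-4\ln2$, we arrive at
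\begin{equation}
\frac{\chi_0}{\chi_L(2\pi/L)}=1+\epsilon^2\left[2f_-^2\Lambda+2{\cal D}-{\cal B}-(3-4\ln2)f_-^2\right]+o(\epsilon^2).
\label{chiexact}
\end{equation}

\subsection{Comparison with the GPE}

Any local functional $\int[{\cal F}(n)+{\cal G}(n)n'^2+Vn]\,dx$, with $\cal F$ and $\cal G$ independent of $N$, has $\chi^{-1}={\cal F}''+2{\cal G}q^2$. In Eq.~(\ref{chiexact}), however,
\[
\Lambda=\ln N+\gamma_E+\ln\frac{Q\sqrt K}{\pi n},
\]
and $f_->0$. Hence \emph{for $0<\gamma<\infty$, no choice of nonlinearity and kinetic coefficient makes a local GPE correct at second order in gradients.} This conclusion does not use the phonon theory.

The coefficient of $\ln N$ in Eq.~(\ref{chiexact}) is the same as that in Eq.~(\ref{chifunc}). The two were calculated independently, so this tests the phonon theory at every coupling. Equating the constant terms at $l=1$, we find that $\gamma_E$ and $\ln 2$ cancel, and
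\[
\frac{K\kappa}{v^2}=2{\cal D}-{\cal B}+f_-^2\Big(2\ln\frac{Q\sqrt K}{\pi n}-1\Big)-\frac1{3v^2}+\frac{2f_-}{3v}-\frac{f_+f_--f'_-}3 .
\]
This is Eq.~(\ref{kappa}), and completes the derivation.

\section{Limits and applications}
\label{sec:limits}

\subsection{Near the hard-core limit}

Let $t=2/(\gamma+2)$. Through order $\gamma^{-2}$ we have $vf_\pm=t$, $K=(1-t)^{-2}$, $v=2Q(1-t)$ and ${\cal I}=f'_-=0$. At this order $c^2{\cal J}=-\frac23+1$, so that $c^2{\cal X}=1-\frac12-\frac16-\frac13=0$. Equations~(\ref{alpha}) and (\ref{kappa}) reduce to
\begin{equation}
\kappa=(1-t)^2\left[-\frac13+\frac{14}3t-\frac{7+\pi^2}{3}t^2\right]+O(\gamma^{-3}),\qquad
\alpha=2t^2(1-t)^2+O(\gamma^{-3}).
\label{strong}
\end{equation}
The leading term is the free-fermion value $-1/3$. The corrections can be tested in three ways.

First, Eq.~(\ref{strong}) gives $\kappa\simeq-1/3+32/(3\gamma)$. In the fermionic description~\cite{Cheon,Brand} the first-order energy is $-(4/c)\int(nk-n'^2/4)\,dx$. Here $k=\pi^2n^3/3-n'^2/(12n)+n''/3$ is the positive kinetic energy density of free fermions. The gradient part of this energy is $(8/3c)\int n'^2dx$, in agreement with our result.

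Second, $\kappa$ was fixed at $l=1$, so Eq.~(\ref{chifunc}) at $l=2$ has no free parameter. With $\delta=2/(cL)$ it predicts
\begin{equation}
\frac{\chi_0}{\chi_L(4\pi/L)}\simeq1-\frac1{N^2}+\frac{16\delta}N+\delta^2\Big(8\Lambda+4-\frac{4\pi^2}3\Big).
\label{l2}
\end{equation}
Through order $c^{-2}$ the gas is equivalent to hard rods of length $-2/c$, whose form factors are known~\cite{rods}. In our notation they are $W=l^2Ks^{2N-2}\det^2[1/(\tilde I_j-I_k+F)]$ with $F=l\delta$. For $l=2$ the two states with one displaced quantum number have
\[
\ln\frac{W_\pm}K\simeq\pm4\delta-\frac{8\delta}N+4\delta^2\Big(\frac{\pi^2}3-2\Lambda-3\Big),\qquad
\frac{\omega_\pm}{vq}=1\pm\frac1N+\frac{4\delta}N+2\delta^2 .
\]
The states with two displaced numbers add $2\delta^2$ to $\chi_L/\chi_0$. The total reproduces Eq.~(\ref{l2}) term by term.

Third, Riggio \emph{et al.} found numerically that $B$ changes sign at $\gamma\approx28$~\cite{Riggio}. For wavelengths between $25$ and $200$ interparticle spacings, Eq.~(\ref{strong}) puts the zero of $\kappa+\alpha\ln(4\pi n/q)$ between $\gamma\approx27$ and $28.5$. The constant $\kappa$ alone vanishes at $\gamma\approx23$.

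\subsection{The weakly interacting limit}

For $\gamma\to0$ we have $K\simeq\pi/\sqrt\gamma$, so that $vf_-\to1/4$ and $\alpha\simeq\sqrt\gamma/(8\pi)$. The logarithm is thus weak in both limits, which may explain why it was not noticed numerically.

The Szeg\H{o}-Kac formula~\cite{Kac} gives $\ln\det(1-\theta)\simeq-\pi Q/(3c)$ on $J$, and hence $f_+=-\frac12\partial_Q\ln\det(1-\theta)\simeq\pi/(6c)$. Equation~(\ref{omega}) becomes $\omega_1\simeq vq[1+q^2/(8cn)]$, which is the Bogoliubov dispersion. The term $2{\cal D}$ therefore contributes exactly $1$ to $\kappa$ in this limit. Since $P_1=1$ in Bogoliubov theory, the ordinary GPE is recovered. We have not expanded ${\cal I}+{\cal X}$ directly at weak coupling.

\subsection{The trapped case}

The logarithm comes from phonons whose wavelengths are much shorter than the scale of the potential. It is therefore also present in the bulk of a trapped cloud. Varying ${\cal A}\ln N$ with respect to $V$ at fixed $\mu$ gives the density, averaged over Friedel oscillations, to logarithmic accuracy:
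\begin{equation}
n-n_{\rm LDA}\simeq BV''+\frac12\frac{dB}{dV}V'^2,\qquad B=-\frac{2n\alpha}{v^4}\ln N .
\end{equation}
For $N\to\infty$ at any fixed finite coupling, the density at the centre of a trap thus lies below the LDA value. For impenetrable bosons it lies above. The non-logarithmic terms in such a trap also depend on the edges of the cloud. The density vanishes there, and our derivation does not cover that region.

\section{Conclusions}

We have found the ground-state energy functional of the 1D Bose gas through second order in gradients, at arbitrary coupling. In the scaling of Sec.~\ref{sec:gpe}, the error in the energy is of order $N$ for the T-matrix GPE of Ref.~\cite{LMB}. It is of order $(\ln N)/N$ when the exact equation of state is used, whatever local gradient term is added. For Eq.~(\ref{gpe}) it is $o(1/N)$.

Two changes are needed to achieve this. The kinetic term must be multiplied by the function $\kappa(\gamma)$ of Eq.~(\ref{kappa}). The part of the phonon zero-point energy which is not already contained in the equation of state must also be included. Both are determined by the linear integral equation that describes the uniform gas. The edges of a trapped cloud and the time-dependent problem remain to be treated at the same accuracy.

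\appendix
\section{Expansion of the Cauchy factor}

With $\delta_j=\tl_j-\lambda_j$, Cauchy's determinant formula gives
\begin{equation}
\ln\Pi=\sum_j\ln\frac{s(\lambda_j)s(\tl_j)}{\delta_j^2Z'(\lambda_j)\tilde Z'(\tl_j)}
+\sum_{j\ne k}\int_{\lambda_j}^{\tl_j}\!\int_{\lambda_k}^{\tl_k}\frac{dx\,dx'}{(x-x')^2}.
\end{equation}
We change variable to $\bar Z$ in the double integrals, at the cost of the smooth kernel
\[
\Sigma(x,x')=\frac1{(x-x')^2}-\frac{\bar Z'(x)\bar Z'(x')}{[\bar Z(x)-\bar Z(x')]^2}.
\]
Taylor expansion and direct integration give
\begin{equation}
\Sigma(y_+,y_+)\simeq-\frac{\cal S}6,\qquad
\int_{J'}\Sigma(x,x')\,dx'=\sum_\pm\left[\frac{\bar Z'(x)}{N/2\mp\bar Z(x)}-\frac1{|y_\pm-x|}\right].
\label{Sigma}
\end{equation}
At $x=y_+$ the integral tends to $1/(\epsilon N)-1/(2Q)-p/2$.

Let $\bar Z(x_j)=I_j$, $F_j=F(x_j)$, $u_j=u(x_j)$, $F_+=F(y_+)$ and $i=N-j$. In the variable $\bar Z$, an interval with $j<N$ has centre $I_j$ and length $F_j$. The last interval has centre $N/2$ and length $1+F_+$. These statements hold to the accuracy needed, and we drop terms $o(\epsilon^2)$ in $\ln\Pi$ throughout.

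\emph{Diagonal terms with $j<N$.} The Bethe equations give $F(\tl_j)=Z(\tl_j)-Z(\lambda_j)$ and $F(\lambda_j)=\tilde Z(\tl_j)-\tilde Z(\lambda_j)$. Each term is therefore $-\pi^2F_j^2/3+O(\epsilon^4)$.

\emph{Pairs with $j,k<N$.} These give $\sum_{j\neq k} F_jF_ku_ju_k/(x_j-x_k)^2$. Write $2F_jF_k=F_j^2+F_k^2-(F_j-F_k)^2$. The last piece produces the double integral in $\cal I$. In the rest we sum over $k$, using Eq.~(\ref{Sigma}) and
\[
\sum_{k<N,\;k\ne j}(j-k)^{-2}=\pi^2/3-\Psi'(i)-\Psi'(j).
\]
The $\pi^2/3$ cancels the diagonal terms and leaves
\[
\sum_{j<N}F_j^2\left[\frac1{i+\frac12}-\Psi'(i)-\frac{u_j}{y_+-x_j}+\frac1{j-\frac12}-\Psi'(j)-\frac{u_j}{x_j-y_-}\right].
\]
Consider the first three terms, and split the sum at $i=M$ with $1\ll M\ll N$. Below $M$ the first and third cancel, and $\sum_{i\le M}\Psi'(i)\simeq\ln M+\gamma_E+1$. Above $M$ the first two cancel, and the third becomes an integral which stops a distance $M\epsilon$ from the edge. The left edge is treated in the same way. We obtain the second integral in $\cal I$, together with
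\begin{equation}
-\epsilon^2(f_+^2+f_-^2)(\Lambda+1).
\label{A1}
\end{equation}

\emph{Pairs containing the last root.} These give
\[
2\sum_{j<N}F_j\left[\frac1{i-F_+/2}-\frac1{i+1+F_+/2}\right]+2\epsilon\int_{J'}F(x)\Sigma(x,y_+)\,dx .
\]
Expanding the denominators gives $F_+^2(\pi^2/3-1)$ plus a part linear in $F$. In that part we split $F$ into its constant and linear Taylor terms at $y_+$ and a remainder. The constant term is summed with $\sum_{i<N}1/[i(i+1)]=1-1/N$ and Eq.~(\ref{Sigma}). For $i\gg1$ the sum and integral combine into $2\epsilon\int F\,dx/(Q-x)^2$, so the remainder gives the last integral in $\cal I$. For the linear term we again split at $M$, using $\sum_{i\le M}(i+\frac12)/[i(i+1)]\simeq\ln M+\gamma_E-\frac12$. Apart from the contribution to $\cal I$, the result is
\begin{equation}
2F_++\epsilon^2\left[\Big(\frac{\pi^2}3-1\Big)f_+^2-\frac{f_+}Q-pf_+-f'_+(2\Lambda-1)\right].
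\label{A2}
\end{equation}

\emph{The diagonal term with $j=N$.} Here $Z'$ and $\tilde Z'$ may both be replaced by $\bar Z'$, since the two corrections cancel. Equation~(\ref{Sigma}) gives $\delta_N^2\bar Z'(\lambda_N)\bar Z'(\tl_N)\simeq(1+F_+)^2(1+\epsilon^2{\cal S}/6)$. The term is therefore
\begin{equation}
\ln s(y_+)^2+\tfrac14D^2\ln f\,(y_+)-2F_++\epsilon^2\left(f_+^2-{\cal S}/6\right).
\label{A3}
\end{equation}

The first-order terms $\pm2F_+$ cancel. Adding Eqs.~(\ref{A1})--(\ref{A3}) to $\epsilon^2{\cal I}$, and using $2f'_+=f_-^2-f_+^2$ in the coefficient of $\Lambda$, gives Eq.~(\ref{cauchy}).

\end{document}
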